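# Uniform long-time asymptotics for the focusing nonlinear Schrödinger equation with nonzero boundary conditions and arbitrary discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-time asymptotics are obtained for the focusing nonlinear Schrödinger (NLS) equation on a nonzero background, allowing any number of eigenvalues of any multiplicity as well as spectral singularities. The formulae are uniform across the soliton and wake rays. The classification of these rays, previously based in part on numerics, is proved. For exponentially localized data, wakes turn out to be generated by zeros of the continued reflection coefficient rather than by eigenvalues. In the absence of a resonance at the branch point, the analysis extends to the center of the oscillatory wedge. There the background disappears: for $|x|\le\frac14\ln t$ the solution approaches a multisoliton on a zero background, possibly zero, which is flanked by solitons drifting logarithmically in time.

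## 1. Introduction

We study the behavior as $t\to\infty$ of the initial value problem
$$iq_t+q_{xx}+2(|q|^2-1)q=0,\qquad q(x,0)=f(x),\qquad \lim_{x\to\pm\infty}q=q_\pm,\tag{1.1}$$
where $|q_\pm|=1$ and, after a rotation, $q_-=1$. As in the earlier work on this problem, existence is assumed: $q$ is a classical solution for $t\ge0$, and $q-q_\pm$ and $q_x$ are continuous in $t$ with values in $(L^1\cap C_0)(\mathbb R_\pm)$. Our results apply in particular to data with
$$e^{|x|}(f-q_\pm)\in L^1(\mathbb R_\pm).\tag{1.2}$$
Equation (1.1) has the Lax pair
$$\Psi_x=(ik\sigma_3+Q)\Psi,\qquad \Psi_t=\big[-2ik^2\sigma_3-2kQ+i\sigma_3(Q_x-Q^2-I)\big]\Psi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.\tag{1.3}$$

The inverse scattering transform for (1.1) is due to Biondini and Kovačič [3]. For empty discrete spectrum, Biondini and Mantzavinos [6] applied the Deift–Zhou method [9]. They found plane waves for $|x|>4\sqrt2\,t$ and, inside this wedge, the modulated elliptic wave predicted in [10]. Zhang, Geng and Wang [14] recently resolved the edges of the wedge, again without discrete spectrum.

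The closest earlier work is that of Biondini, Li and Mantzavinos [5], who allowed one pair of simple eigenvalues and described transmission, trapping and wakes. Their formulae hold ray by ray and are not uniform near the soliton and wake rays. Their classification of the regimes uses a numerical study. Near $x=0$, sech-shaped peaks were inferred in [4] from the elliptic formula, whose error estimate does not cover that region. We know of no rigorous asymptotics there.

This paper addresses all of these points. We use the entire fundamental solution of (1.3), following Bilman and Miller [2], and we keep the solitons in a bounded rational factor, following Borghese, Jenkins and McLaughlin [7]. Near $x=0$ we adapt the Laguerre parametrix that Bertola and Minakov [1] and Kotlyarov and Minakov [13] developed for step-like data. At the real stationary point, a maximum principle (Lemma 3.2) replaces the usual parametrix. It also works in degenerate cases, whose analogue on a zero background was studied by Kamvissis [12].

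## 2. Overview of Results

**Definitions and notation.** Let $\xi=x/t$ and $v_o=-4\sqrt2$. By the symmetry $x\mapsto-x$ it suffices to treat $\xi\le0$.

* We write $F^*(k)=\overline{F(\bar k)}$. A matrix function is *symmetric* if $\det F=1$ and $F(\bar k)^\dagger F(k)=I$. It is then unitary on $\mathbb R$, and $\|F^{-1}\|=\|F\|$ in the operator norm. Matrices are specified in $\mathbb C^+$ and extended by symmetry. Cuts are oriented upward, with $F^+$ the left boundary value. We set $\langle F\rangle=-2i\lim_{k\to i\infty}kF_{12}(k)$.

* The functions $\lambda=(k^2+1)^{1/2}\sim k$ and $\Lambda=\big(\frac{k-i}{k+i}\big)^{1/4}\sim1$ are cut along $B=[-i,i]$. We set $\theta=\lambda(\xi-2k)$.

* Let $J_\pm=\begin{pmatrix}0&q_\pm\\ \bar q_\pm&0\end{pmatrix}$. The Jost solutions of (1.3) are normalized by $\Psi_\pm\sim\Lambda^{-J_\pm}e^{it\theta\sigma_3}$ as $x\to\pm\infty$. Write
$$\Psi_+=(\psi,\tilde\psi),\qquad\Psi_-=(\tilde\phi,\phi),\qquad a=\det(\psi,\phi),\qquad b=\det(\psi,\tilde\phi).$$
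The functions $\psi,\phi,a$ are holomorphic in $\mathbb C^+\setminus B$. The zeros of $a$ there are the eigenvalues, and $-b/a$ is the reflection coefficient.

* Let $S=\{|\operatorname{Im}\lambda|<\frac12\}$. It contains $\mathbb R\cup B$ and the open unit disk. Indeed, if $|k|<1$ and $z=k^2+1$, then $\operatorname{Re}z>|z|^2/2$, so $(\operatorname{Im}\lambda)^2=(|z|-\operatorname{Re}z)/2<\frac14$.

We assume throughout that $b\not\equiv0$ and that the following holds.

**(H)** *The matrices $\Psi_\pm(0,0,k)\Lambda^{J_\pm}$ extend meromorphically to $S$, have finitely many poles, none on $\mathbb R\cup B$, and tend to $I$ as $k\to\infty$.*

Condition (1.2) implies (H), with no poles. To see this, let $X_\pm=ik\sigma_3+Q_\pm$, where $Q_\pm$ are the limits of $Q$. The matrix $e^{-xX_\pm}\Psi_\pm(x,0,k)\Lambda^{J_\pm}$ solves a Volterra equation with kernel $e^{-xX_\pm}(Q-Q_\pm)e^{xX_\pm}$. This kernel is entire in $k$ and integrable for $k\in S$. The limit $I$ follows from the Riemann–Lebesgue lemma. Poles are allowed in (H) to accommodate data with slowly decaying soliton tails.

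**The phase.** For $\xi<v_o$ put $h=\theta$, $\gamma=\lambda$ and $k_0=\frac18\big(\xi-\sqrt{\xi^2-32}\big)$. For $v_o<\xi<0$, let $\alpha=\alpha_1+i\alpha_2$ and $k_0$ solve the modulation equations
$$\frac\xi4=\alpha_1+k_0,\qquad k_0=\frac{1-\alpha_2^2}{2\alpha_1},\qquad m^2=\frac{4\alpha_2}{|\alpha+i|^2},\qquad|\alpha-i|^2K=(\alpha_1^2-\alpha_2^2+1)E,\tag{2.1}$$
where $K,E$ are the complete elliptic integrals of modulus $m$. Put
$$\gamma=\big[(k^2+1)(k-\alpha)(k-\bar\alpha)\big]^{1/2}\sim k^2,\qquad h=-4\int_i^k\frac{(s-k_0)(s-\alpha)(s-\bar\alpha)}{\gamma(s)}\,ds.$$
The cuts are $B$ and a conjugation-invariant arc $\tilde B$ from $\bar\alpha$ through $k_0$ to $\alpha$. Equations (2.1) say that $h'=-4k+\xi+O(k^{-2})$ and $\oint_Bdh=0$ [6]. Hence $h=h^*$, and $h^++h^-$ equals $0$ on $B$ and a real constant $\Omega$ on $\tilde B$. In both ranges of $\xi$ let $h_\infty=\lim_{k\to\infty}(h-\theta)\in\mathbb R$.

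The function $|\operatorname{Im}h|$ does not depend on the choice of $\tilde B$. Let $\mathcal Q$ be the open quarter of the unit disk in the second quadrant.

**Theorem 2.1 (The four regimes).** *Let $\xi<0$, $\xi\ne v_o$.*

(i) *For $\xi>v_o$, the set $\{\operatorname{Im}h=0\}\cap\mathbb C^+$ consists of $\alpha$, $i$ and three open arcs $\Gamma_0,\Gamma_i,\Gamma_\infty$ joining $\alpha$ to $k_0,i,\infty$. For $\xi<v_o$, it consists of $i$, an arc $\Gamma_\infty$ from $k_0$ to $\infty$, and an arc $\Gamma_i$ from $1/(2k_0)$ to $i$; we then put $\Gamma_0=\emptyset$. In both cases $\Gamma_0\cup\Gamma_i\subset\mathcal Q$.*

(ii) *$\operatorname{Im}\partial_\xi h>0$ on these arcs, if $\tilde B$ is taken along $\Gamma_0$ and left boundary values are used there.*

(iii) *Let $p$ lie in the open second quadrant, off the trace of $\alpha$, with $\operatorname{Im}\theta(v_o,p)\neq0$. As $\xi$ increases from $-\infty$ to $0$, either $p$ is crossed exactly once, by $\Gamma_\infty$, or exactly twice, by $\Gamma_i$ and then by $\Gamma_0$.*

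In each alternative the first crossing occurs before or after $v_o$. These four possibilities are the transmission, trap, transmission/wake and trap/wake regimes of [5].

**Active points and the model.** Call $\xi_0<0$ *regular* if $\xi_0<v_o$, or if $\xi_0>v_o$ and at $\alpha(\xi_0)$ the function $\tilde\phi$ is holomorphic and $ab\ne0$. Only finitely many negative values are not regular. Fix a regular $\xi_0$. Its finite set $Z$ of *active points*, and a matrix $\Phi$ near each of them, are defined as follows.

| Arc at $\xi_0$ | Active points | $\Phi$ |
|---|---|---|
| $\Gamma_\infty$ | zeros of $a$ | $(\psi,\phi/a)$ |
| $\Gamma_i$ | poles of $\tilde\phi$ | $(\tilde\phi,\phi)$ |
| $\Gamma_0$ | poles of $\tilde\phi/b$ | $(\psi,\tilde\phi/b)$ |

The arcs and $B$ divide $\mathbb C^+$ into a left region $\mathcal L$, a bounded region $\mathcal G$ and a right region $\mathcal R$. Let $\beta=\prod\frac{k-p}{k-\bar p}$, taken over the poles of $\tilde\phi$ in $\mathcal G\cup\Gamma_i$ at $\xi_0$, with multiplicity.

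Let $\Sigma=\Sigma_0\cup\Sigma_\infty$ be $\Gamma_0\cup\Gamma_\infty$ with small detours to the right. The detours avoid the zeros of $a$ on $\Gamma_\infty$, and the zeros of $b$ and poles of $\tilde\phi$ on $\Gamma_0$. For $\xi$ near $\xi_0$ we adjust $\Sigma$ only near $k_0$ and $\alpha$. We take $\tilde B\cap\mathbb C^+=\Sigma_0$.

Define
$$D=\frac{e^{\gamma(\mathcal I-\mathcal I^*)}}{\beta},\qquad\mathcal I(k)=\int\frac{d\mu(s)}{s-k},\qquad d\mu=\frac{ds}{2\pi i\,\gamma^+}\times\begin{cases}\ln a&\text{on }\Sigma_\infty,\\ \ln(-ib\beta^2)+i\omega&\text{on }\Sigma_0,\\ \ln\beta^2&\text{on }(0,i).\end{cases}\tag{2.2}$$
The logarithms are continuous, and $\ln a\to0$ at infinity. For $\xi<v_o$ put $g=-2\operatorname{Im}\int d\mu$. For $\xi>v_o$ put $g=-2\operatorname{Im}\int s\,d\mu$, and determine $\omega\in\mathbb R$ from the linear equation $\operatorname{Im}\int d\mu=0$. The coefficient of $\omega$ in it has modulus $K/(2\pi|\alpha+i|)\neq0$.

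For $\xi<v_o$ let $W=\Lambda^{-\sigma_1}$, so that $\langle W\rangle=1$. For $\xi>v_o$ let $W$ be holomorphic off $B\cup\tilde B$, with $W(\infty)=I$, at most fourth-root singularities at the endpoints, and
$$W^+=-iW^-\sigma_1\ \text{ on }B,\qquad W^+=-iW^-\begin{pmatrix}0&e^{iy}\\e^{-iy}&0\end{pmatrix}\ \text{ on }\tilde B,\qquad y=\Omega t+\omega.\tag{2.3}$$
For every real $y$ this problem has a unique solution, which is symmetric and given by theta functions, and $\langle W\rangle$ is the modulated elliptic wave [5, 6].

Finally, put
$$T(k)=\Phi(0,0,k)\,D^{-\sigma_3}e^{-ith\sigma_3}.\tag{2.4}$$
Given unimodular meromorphic germs $T_p$, $p\in Z$, their *dressing matrix* is the symmetric rational $R$ with $R(\infty)=I$ and poles only in $Z\cup\bar Z$ such that each $RT_p^{-1}$ is holomorphic at $p$. Lemma 3.1 constructs it by finitely many algebraic steps.

**Long-time asymptotic results.** Call $\xi_0$ *degenerate* if $a(k_0)=0$ (for $\xi_0<v_o$) or $b(k_0)=0$ (for $\xi_0>v_o$). Put $\epsilon(t)=t^{-1/2}\ln^3t$ in that case, and $\epsilon(t)=t^{-1/2}$ otherwise.

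**Theorem 2.2 (Uniform soliton resolution).** *Let $\xi_0$ be regular, and let $R$ be the dressing matrix of the germs of $TW^{-1}$ at the active points. Then, uniformly for $\xi$ in a neighborhood of $\xi_0$,*
$$q(x,t)=e^{-2i(g+th_\infty)}\big(\langle W\rangle+\langle R\rangle\big)+O(\epsilon(t)),\qquad t\to\infty.\tag{2.5}$$

(i) *If there are no active points, then $\langle R\rangle=0$.*

(ii) *Suppose $Z=\{p\}$ and $T$ has a simple pole at $p$. Define $c_p$ by $\operatorname{Res}_p(\Phi_2D)=c_p\,(\Phi_1/D)(p)$, where $\Phi_1,\Phi_2$ are the columns of $\Phi$. Let $u,u'$ be the first columns of $W(p),W'(p)$. Then*
$$\langle R\rangle=-2i\,\frac{\bar s u_1^2+s\bar u_2^2-2i\tau u_1\bar u_2}{|s|^2+\tau^2},\qquad s=\frac{e^{-2ith(\xi,p)}}{c_p}-\det(u,u'),\qquad\tau=\frac{|u|^2}{2\operatorname{Im}p}.\tag{2.6}$$

By Theorem 2.1(ii), the exponential in (2.6) passes from exponentially small to exponentially large across a layer $x-\xi_0t=O(1)$. Thus (2.6) is the complete profile of the soliton or wake.

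Near $\xi=0$ we assume *nonresonance*: $\lim_{k\to i}\lambda a\ne0$. Let $Z_0$ be the finite set of zeros of $a$ on $(i,i\infty)$ and of $b^+$ on $(0,i)$. In the next two theorems, the degenerate case is $b^+(0)=0$.

**Theorem 2.3 (Approach to the center).** *Assume nonresonance. There are $\varepsilon,M>0$ such that (2.5) holds uniformly for $-\varepsilon t\le x\le-M\ln t$, with error*
$$O\Big(\epsilon(t)+\frac{\ln t}{|x|}\Big).$$
*Here $Z=Z_0$, and $\Sigma,\Phi$ are as in Section 6.1. If $Z_0=\emptyset$, the leading term is the elliptic wave of Theorem 2.2(i).*

**Theorem 2.4 (The center).** *Assume nonresonance, and let $T$ and the constant $\kappa\neq0$ be as in Section 6.2.*

(i) *Uniformly for $|x|\le\frac14\ln t$,*
$$q=e^{2it}\langle R\rangle+O(\epsilon(t)),$$
*where $R$ is the dressing matrix of the germs of $T$ at $Z_0$. The leading term is an exact multisoliton solution on the zero background, with eigenvalues $Z_0$. In particular, $q=O(\epsilon(t))$ if $Z_0=\emptyset$.*

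(ii) *Fix an integer $n\ge0$, and put*
$$\mathsf h_n=n!\,\Gamma(n+\tfrac32),\qquad A_n=\frac{\kappa\,\mathsf h_n\,e^{-2x}}{2\pi i\,(-4)^n(8t)^{2n+3/2}}.$$
*Let $R_n$ be the dressing matrix of $T\Lambda^{-4n\sigma_3}$ at $Z_0$ and of $\begin{pmatrix}1&A_n/(k-i)\\0&1\end{pmatrix}$ at $i$. Then $q=e^{2it}\langle R_n\rangle+O(\epsilon(t))$, uniformly for $n+\frac14\le-x/\ln t\le n+\frac54$. If $Z_0=\emptyset$, this reads*
$$q=2(-1)^{n+1}e^{i(2t+\arg\kappa)}\operatorname{sech}\big(2(x-x_n)\big)+O(\epsilon(t)),\qquad x_n=-\Big(n+\frac34\Big)\ln(8t)+\frac12\ln\frac{|\kappa|\mathsf h_n}{4^{n+1}\pi}.\tag{2.7}$$

Since $n$ is arbitrary, Theorems 2.3 and 2.4 together determine $q$ up to $o(1)$ uniformly for $-\varepsilon t\le x\le0$.

**Remark 2.5 (Comparison with [5]).** Under (1.2), $\tilde\phi$ has no poles in $S$. At an eigenvalue $p\in S$ we have $\psi=-b\phi$, so $b(p)\neq0$. Hence an eigenvalue in either wake regime is never active, and it produces neither a soliton nor a wake. This differs from Theorems 2.3 and 2.4 of [5], which are stated under (1.2). The deformations there do not account for the pole of $b/a$ at $p$, which cancels the pole of $\psi/a$.

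The phenomena of [5] do occur under (H). If $b/a$ is holomorphic and nonzero at a simple eigenvalue $p$, then $\tilde\phi=(\psi+b\phi)/a$ has a simple pole, and $p$ gives a soliton when $\Gamma_i$ crosses it. When $\Gamma_0$ crosses it, $\tilde\phi/b$ has a *double* pole. This is consistent with the two wakes of equal speed seen in the simulations of [5].

**Remark 2.6 (Wakes without eigenvalues).** For $f=1+\varepsilon f_1$, with $f_1$ real and compactly supported, the Neumann series gives
$$\lambda a=\lambda-i\varepsilon\int f_1\,dx+O(\varepsilon^2),\qquad\lambda b=-\varepsilon k\int f_1e^{2i\lambda x}dx+O(\varepsilon^2).$$
Small data with $\int f_1\neq0$ are therefore nonresonant. By Hurwitz's theorem, a zero of the last integral in the region swept by $\Gamma_0$ yields an active zero of $b$ with no eigenvalue nearby.

**Structure of the paper.** Section 3 sets up the Riemann–Hilbert problem and proves two lemmas. Theorem 2.1 is proved in Section 4, Theorem 2.2 in Section 5, and Theorems 2.3 and 2.4 in Section 6.

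## 3. The Riemann–Hilbert Problem and Outline of the Asymptotic Analysis

Let $U(x,t,k)$ solve (1.3) with $U(0,0,k)=I$. It is entire and symmetric, and $\Psi_\pm=U\Psi_\pm(0,0,k)$. So (H) continues $\Psi_\pm$ to $S\setminus B$ for all $x,t$, and
$$\psi=a\tilde\phi-b\phi,\qquad\tilde\psi=b^*\tilde\phi+a^*\phi,\qquad aa^*+bb^*=1,\qquad\Psi_\pm^+=-i\Psi_\pm^-J_\pm\ \text{ on }B.\tag{3.1}$$
These functions continue across $B$ from either side. Near $i$, the matrix $\Lambda\Psi_\pm$ is holomorphic in $\Lambda^2$, and the two columns of $\Lambda\Psi_-$ agree at $i$.

We use the following standard facts [3, 6]. As $k\to\infty$ in $\overline{\mathbb C^+}$, $(\psi,\phi)e^{-it\theta\sigma_3}=I+O(1/k)$, and $q=\langle(\psi,\phi)e^{-it\theta\sigma_3}\rangle$. It follows that $a=1+O(1/k)$ has finitely many zeros in $\overline{\mathbb C^+}$. Likewise $b$ has finitely many zeros in compact subsets of $S\cap\overline{\mathbb C^+}$.

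**Contours.** With $\tilde B$ along $\Gamma_0$, the sign of $h'$ on $\mathbb R$ shows that $\operatorname{Im}h>0$ in $\mathcal L\cup\mathcal G$ and $\operatorname{Im}h<0$ in $\mathcal R$. Using Theorem 2.1(i), choose four arcs:

* $L_1\subset\mathcal L$ runs from $k_0$ to $-\infty$, close to $\mathbb R$.
* $L_2\subset\mathcal L$ runs from $\alpha$, close to $\Gamma_0$, to an interior point of $L_1$.
* $L_3\subset\mathcal G$ runs from $k_0$ to $\alpha$, close to $\Gamma_0$.
* $L_4\subset\mathcal R$ runs from $\alpha$ along $\Gamma_i$, around $i$, down the right side of $B$, and to $+\infty$ close to $\mathbb R$.

For $\xi<v_o$, the arcs $L_2,L_3$ are absent and $L_4$ starts at $k_0$. The arcs leave $k_0$ and $\alpha$ along steepest descent paths, and the unbounded ones are eventually horizontal. They avoid the detours of $\Sigma$ and the nonreal zeros and poles of the functions in (3.1). Since $\mathcal Q\subset S$, we can arrange that everything under or between them lies in $S$.

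Define $\Phi$ in all of $\mathbb C^+$ as follows.

| Left of $\Sigma$ | $\Phi$ | Right of $\Sigma$ | $\Phi$ |
|---|---|---|---|
| under $L_1$ | $(\psi,\tilde\psi)$ | under $L_3\cup L_4$ | $(\tilde\phi,\phi)$ |
| between $L_1,L_2,\Sigma_0$ | $(\psi,\tilde\phi/b)$ | between $\Sigma_0,L_3$ | $(\tilde\phi,-\psi/b)$ |
| elsewhere | $(\psi,\phi/a)$ | elsewhere | $(\psi/a,\phi)$ |

With $T$ as in (2.4), set
$$N=VT,\qquad V=e^{i(g+th_\infty)\sigma_3}U.$$

By the Plemelj formulae, $DD^*=1$ and
$$D^+=aD^-\ \text{ on }\Sigma_\infty,\qquad D^+D^-=-ibe^{i\omega}\ \text{ on }\Sigma_0,\qquad D^+D^-=1\ \text{ on }B.$$
Moreover, $D^{\pm1}$ are bounded near $i$ and $\alpha$, and $D\to e^{ig}$ at infinity by the choice of $\omega$. Hence $N$ is symmetric and has the following properties.

**(a)** $N\to I$ at infinity, and $q=e^{-2i(g+th_\infty)}\langle N\rangle$. Under $L_1$ this follows from $\tilde\psi=(\phi+b^*\psi)/a$, since $b^*\to0$ and $|e^{2it\theta}|\le1$ there for large $k$. The region under $L_4$ is similar.

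**(b)** $N$ has no jump on $\mathbb R$ or $\Sigma_\infty$, and it has the jumps of $W$ on $B\cup\tilde B$. The singularity of $NW^{-1}$ at $i$ is $O(|k-i|^{-1/2})$, hence removable.

**(c)** Let $e_{jl}$ be the matrix units. The jump of $N$ is $I\pm\chi D^2e^{2ith}e_{12}$ on $L_1,L_2,L_3$, and $I\pm\chi D^{-2}e^{-2ith}e_{21}$ on $L_4$. By (3.1), $\chi$ equals $a^*/b$ and $b^*/a$ on the inner and outer parts of $L_1$. It equals $1/(ab)$, $a/b$, $b/a$ on $L_2,L_3,L_4$ respectively.

**(d)** $N$ has finitely many poles, and those on the level set at $\xi_0$ are the active points. At any other pole, either $\operatorname{Im}h>0$ and $\Phi_1/D$ is holomorphic and nonzero, or $\operatorname{Im}h<0$ and $\Phi_2D$ is holomorphic and nonzero. In $\mathcal G$ this is ensured by the factor $\beta$.

We shall compare $N$ with $RW$. The next two lemmas handle the active points and the point $k_0$. The first is the classical Blaschke–Potapov factorization.

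**Lemma 3.1.** *Let $Z\subset\mathbb C^+$ be finite, and let $T_p$, $p\in Z$, be unimodular germs with poles of order at most $n$. Their dressing matrix exists, is unique, and satisfies $\|R(k)\|\le\prod_{p\in Z}\big|\frac{k-\bar p}{k-p}\big|^n$ in $\overline{\mathbb C^+}$.*

*Proof.* Uniqueness follows from Liouville's theorem. For existence, start with $\mathcal B=I$ and consider the holomorphic germs $H_p=(k-p)^nT_p\mathcal B^{-1}$. If $\det H_p(p)=0$, let $\Pi$ be the orthogonal projection onto a null vector of $H_p(p)$, and replace $\mathcal B$ by
$$\Big(I-\Pi+\frac{k-p}{k-\bar p}\,\Pi\Big)\mathcal B.$$
All the germs stay holomorphic, and the order of $\det H_p$ at $p$ drops by one. After $2n$ steps at each point, all $H_p$ are invertible. Then $R=\mathcal B\prod_p\big(\frac{k-\bar p}{k-p}\big)^n$ has the required properties, since $\|\mathcal B\|\le1$ in $\mathbb C^+$. ∎

Thus $R$ is bounded away from $Z\cup\bar Z$, whatever the size of the exponentials in the germs.

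**Lemma 3.2.** *Let $k_0\in\mathbb R$, $r>0$ and $\nu\ge1$. Let $\mathcal K$ consist of boundedly many uniformly smooth arcs, horizontal near infinity. Let $\mathcal E$ be symmetric, holomorphic off $\mathcal K$, bounded for $|k-k_0|>r/2$, and tend to $I$ at infinity. Suppose that:*

1. *on $\mathcal K\cap\{|k-k_0|>r/2\}$ its jump $v$ has $\|v-I\|_{L^\infty}$ sufficiently small and $\|v-I\|_{L^1}\le\eta$;*
2. *$\|V^{-1}\mathcal E\|\le e^\nu$ for $r/2<|k-k_0|<5r$, for some entire symmetric $V$.*

*Then $\langle\mathcal E\rangle=O(\eta+\nu r)$, with a constant independent of $V$.*

*Proof.* Let $\mathcal E_0$ solve the $L^2$ small-norm problem whose jump is $v$ restricted to $|k-k_0|>r/2$. It is symmetric, and $\mathcal E_0-I$ is the Cauchy integral of a density of $L^1$ norm $O(\eta)$. Hence
$$\langle\mathcal E_0\rangle=O(\eta),\qquad\|\mathcal E_0(k)\|\le1+C\eta/\operatorname{dist}(k,\mathcal K).$$
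The matrix $F=\mathcal E\mathcal E_0^{-1}$ is holomorphic for $|k-k_0|>r/2$. Averaging the subharmonic function $\ln\|F\|$ over disks shows that $F$ is bounded at infinity, so $F(\infty)=I$. Averaging $\ln\|V^{-1}F\|$ over disks of radius $r/4$ gives
$$\big|\ln\|F\|-\ln\|V\|\big|\le\ln\|V^{-1}F\|\le\nu':=\nu+C(1+\eta/r),\qquad r\le|k-k_0|\le4r.$$

Rescale so that $k_0=0$ and $r=1$. On $\{|k|\ge1\}\cap\overline{\mathbb C^+}$, the harmonic function $\varphi=3\ln|5k/(k+8i)|$ satisfies $|\varphi|\le5$. It is less than $-1$ for $|k|=1$ and greater than $1$ for $|k|=4$. Consequently the function
$$\begin{cases}\ln\|V\|,&|k|\le1,\\ \max(\ln\|V\|,\ \ln\|F\|+\nu'\varphi),&1\le|k|\le4,\\ \ln\|F\|+\nu'\varphi,&|k|\ge4\end{cases}$$
is bounded and subharmonic in $\mathbb C^+$. It is at most $5\nu'$ on $\mathbb R$, where $V$ and $F$ are unitary. By the maximum principle, $\ln\|F\|\le10\nu'$ for $|k|\ge1$.

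Now $\ln\|F\|$ vanishes on $\mathbb R$, and the unit semicircle has harmonic measure $O(1/|k|)$. So $\ln\|F\|\le C\nu'/|k|$, in both half-planes by symmetry. Thus $F$ is bounded on $|k|=\nu'$, and Cauchy's formula gives $\langle F\rangle=O(\nu')$. Undoing the scaling, $\langle\mathcal E\rangle=\langle F\rangle+\langle\mathcal E_0\rangle=O(\nu'r+\eta)=O(\nu r+\eta)$. ∎

The maximum principle also bounds $W$. Its jumps are constant and unitary, so $\ln\|W\|$ is subharmonic in $\mathbb C^+\setminus\{i,\alpha\}$, and it vanishes on $\mathbb R$. Hence, for all $\xi\in(v_o,0)$ and all $y$,
$$\|W(k)\|\le\left|\frac{(k+i)(k-\bar\alpha)}{(k-i)(k-\alpha)}\right|^{1/4},\qquad k\in\mathbb C^+.\tag{3.2}$$

## 4. The Four Regimes: Proof of Theorem 2.1

### 4.1. The modulation equations

With $m'=\sqrt{1-m^2}$, equations (2.1) give
$$\alpha_2=\frac{(1+m'^2)E-2m'^2K}{m^2E},\qquad\alpha_1^2=\frac{4\alpha_2}{m^2}-(1+\alpha_2)^2.$$
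The ratio $E/K$ is the mean of $\operatorname{dn}^2$, and $\operatorname{dn}(u)\operatorname{dn}(u+K)=m'$. Therefore $m'<E/K<(1+m'^2)/2$, that is,
$$\frac{1-m'}{1+m'}<\alpha_2<\frac{m^2}{1+m'^2}.$$
These inequalities say that $\alpha_1^2>0$ and $|\alpha|<1$. So $\alpha\in\mathcal Q$.

As $m\to0$ we have $\alpha_2\sim3m^2/8$, so $\alpha,k_0\to-1/\sqrt2$ and $\xi\to v_o$. As $m\to1$,
$$\alpha_1\sim-2m',\qquad1-\alpha_2\sim2m'^2K,\qquad k_0\sim\xi/4\sim-m'K.\tag{4.1}$$

The function $\xi(m)$ has no critical point. At such a point, $\gamma\,\partial_mh'$ would be a bounded polynomial in $k$, hence a constant. It would be zero, because $\oint_B\partial_mh'\,dk=0\neq\oint_Bdk/\gamma$. This forces $\partial_m\alpha=0$, contradicting the third equation in (2.1). Thus $\alpha$ is a real-analytic injective function of $\xi\in(v_o,0)$.

### 4.2. The level set

The function $|\operatorname{Im}h|$ is subharmonic in $\mathbb C^+$ and vanishes on $\mathbb R$, so its zero set encloses no bounded domain.

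Let $\xi>v_o$. Three level arcs leave $\alpha$. Exactly one level arc in $\mathbb C^+$ ends at each of $i$, $k_0$ and $\infty$, and there are no other endpoints or branchings. We examine $\partial\mathcal Q$.

On the segment $(0,i)$, $\operatorname{Im}h$ is stationary exactly where $(k-k_0)^2(k-\alpha)(k-\bar\alpha)<0$. The argument of this polynomial increases strictly from $0$ to less than $2\pi$, so there is at most one such point. Since $\operatorname{Im}h$ vanishes at both ends, Rolle's theorem shows that it has no zero in between.

On the arc $k=e^{i\varphi}$, $\pi/2<\varphi<\pi$, we have $k^2+1=2k\cos\varphi$. So $\operatorname{Im}h$ is stationary exactly where
$$k(k-k_0)^2(k-\alpha)(k-\bar\alpha)>0.$$
If $k_0=-1$, the argument of this polynomial increases from $0$ to $4\pi$ on $0<\varphi<\pi$. There is then at most one stationary point, and hence no zero on the open arc. The three arcs from $\alpha$ would have only the two exits $i$ and $k_0$, which is impossible. By continuity, $k_0>-1$ for all $\xi\in(v_o,0)$.

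The argument therefore increases from $0$ to $5\pi$. So there are at most two stationary points, and at most one zero on the open arc, which is simple. The three arcs from $\alpha$ must leave $\mathcal Q$ through $i$, $k_0$ and this zero. The third cannot return, so it goes to infinity. Any further component would be a closed curve, which is excluded.

Now let $\xi<v_o$. The endpoints are $i$, $\infty$ and the real critical points $k_0<1/(2k_0)$. On $(0,i)$ we have $\operatorname{Im}\theta\ne0$. On the circular arc, $\operatorname{Im}\theta=(\xi+2-4\cos\varphi)\operatorname{Im}\lambda$. This has one simple zero if $\xi>-6$, that is, if $k_0>-1$, and no zero otherwise. The arc from $1/(2k_0)$ cannot exit through that zero, since the arc from $k_0$ would then have no exit. So it ends at $i$, and the arc from $k_0$ goes to infinity. This proves (i).

### 4.3. Transversality

For $\xi<v_o$ we have $\partial_\xi h=\lambda$, and (ii) is clear. Let $\xi>v_o$. Put $A=\alpha_1^2$ and $d=1-\alpha_2^2$, so that $0<A<d<1$. Let $P=\gamma^2$. Expanding both sides shows that
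$$\gamma h'=(\xi-2\alpha_1)\,\mathsf n-P',\qquad\mathsf n(k)=k^2-\alpha_1k+\alpha_2^2\,\frac{d-A}{d+A}.\tag{4.2}$$
Here $\xi-2\alpha_1<0$. The polynomial $\gamma\,\partial_\xi h'$ has the same two leading coefficients as $\mathsf n$, and both give differentials with zero period around $B$. So they are equal. Integrating (4.2) from $i$ yields
$$h=(\xi-2\alpha_1)\,\partial_\xi h-2\gamma.\tag{4.3}$$

We claim that $\operatorname{Im}h\neq0$ wherever $P>0$ in $\mathbb C^+$. Write $k=\frac{\alpha_1}2+z$ with $z=X+iY$. Then
$$P=z^4+p_2z^2-\alpha_1d\,z+p_0,\qquad p_2=2-d-A/2>0.$$
For $Y>0$, $P$ is real if and only if, for some real $\tau\neq0$,
$$X=-\frac{\alpha_1}{2\tau},\qquad Y^2=1+\frac d2(\tau-1)-\frac A4(1-\tau^{-2}).$$
At such points
$$P=p_0-(2X^2+p_2/2)^2+d^2\tau^2/4,\qquad P'=2iY(4X^2-d\tau+4iXY).$$
This value of $P$ increases with $|\tau|$ and vanishes at $\tau=\pm1$. So $\{P>0\}\cap\mathbb C^+$ consists of two arcs. The arc $\tau>1$ joins $i$ to $\infty$. The arc $\tau=-\sigma$, $1<\sigma<\sigma_*$, joins $\alpha$ to the unique real zero $k_c\in(\alpha_1,0)$ of $P'$.

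On these arcs $\gamma$ is a real parameter. By (4.2), $\operatorname{Im}h$ is stationary exactly where $\mathsf n/P'$ is real, that is, at the zeros of
$$G=\operatorname{Re}\big[\mathsf n\cdot(4X^2-d\tau-4iXY)\big]=\Big(c+\frac d2(\tau+1)\Big)\Big(d\tau-\frac A{\tau^2}\Big)+\frac{2AY^2}{\tau^2},\qquad c=\frac{2A\alpha_2^2}{A+d}.$$
On the first arc $G>0$, because $d>A$. Since $h(i)=0$, the claim holds there. On the second arc,
$$\frac{2G}{\sigma(\sigma-1)}=d^2-\frac{dA+2cd(\sigma^2+\sigma+1)}{\sigma^3}-\frac{A^2(\sigma+1)}{\sigma^5},$$
which is strictly increasing in $\sigma$. Since $\operatorname{Im}h$ vanishes at both ends of this arc, $G$ has exactly one zero in $(1,\sigma_*)$, and $\operatorname{Im}h$ has none. This proves the claim.

It also shows that $G\neq0$ at $\sigma_*$, so $\mathsf n(k_c)\ne0$. Then $k_c\ne k_0$ by (4.2). For $\xi$ near $0$ we have $k_0<\alpha_1<k_c$ by (4.1). By continuity $k_0<k_c$ for all $\xi$, so the second arc lies in $\mathcal G$.

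The first arc lies in $\mathcal R$ and cuts off a part of it bordering both $\Gamma_i$ and $\Gamma_\infty$. The function $\operatorname{Im}\gamma$ does not vanish in that part, in $\mathcal L$, or on the three level arcs. So it has one sign on all three arcs. By (4.3), so does $\operatorname{Im}\partial_\xi h$. That sign is positive, since $\partial_\xi h=k+O(1)$ at infinity. This proves (ii).

### 4.4. The crossings

A point $p$ off the level set can be joined, by a path on which $|\operatorname{Im}h|>0$, to one side of $(0,i)$ or to the far part of the first or second quadrant. The endpoint identifies the region containing $p$, and the path persists under small changes of $\xi$. This remains true at $v_o$: a path exists there by the maximum principle, and $|\operatorname{Im}h|\to|\operatorname{Im}\theta(v_o,\cdot)|$ as $\xi\downarrow v_o$.

So $p$ changes region only when it is crossed. By (ii), the only possible changes as $\xi$ increases are
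$$\mathcal R\to\mathcal L\ \text{ across }\Gamma_\infty,\qquad\mathcal R\to\mathcal G\ \text{ across }\Gamma_i,\qquad\mathcal G\to\mathcal L\ \text{ across }\Gamma_0.$$
For large negative $\xi$ we have $\operatorname{Im}\theta(\xi,p)<0$, so $p\in\mathcal R$. As $\xi\to0$ we have $|\operatorname{Im}h|\to|\operatorname{Im}2k^2|$, so $p\in\mathcal L$. This proves (iii). ∎

## 5. Solitons and Wakes: Proof of Theorem 2.2

For $\xi$ near $\xi_0$, keep the contours fixed outside small disks about $k_0$ and $\alpha$. Outside these disks, the jumps in (c) are $I+O(e^{-ct(1+|k|)})$. We define a parametrix $\mathcal P$, equal to $RW$ except in the following fixed disks and their conjugates.

**Inactive poles.** Suppose $\operatorname{Im}h(p)>0$. By (d), there is a row $j$ with $(\Phi_{j1}/D)(0,0,p)\neq0$. Let $\chi=\Phi_{j2}/\Phi_{j1}$ at $x=t=0$. The only nonzero entry of $(\Phi_2-\chi\Phi_1)(0,0,k)$ is $\pm1/\Phi_{j1}$. Hence $N(I-\chi D^2e^{2ith}e_{12})$ is holomorphic at $p$. Near $p$ put
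$$\mathcal P=RW(I+\chi D^2e^{2ith}e_{12}).$$
The last factor is exponentially close to $I$ on the boundary circle. If $\operatorname{Im}h(p)<0$, exchange the roles of the columns.

**The point $\alpha$.** Let $D_\circ=D/a$ to the left of $\Sigma$, and $D_\circ=D$ to the right. By regularity, $r_\circ=(-b/a)^{1/2}$ is holomorphic and nonzero near $\alpha$. The vectors
$$y_1=\psi/(ar_\circ),\qquad y_2=\tilde\phi/r_\circ,\qquad y_3=r_\circ\phi$$
satisfy $y_1=y_2+y_3$. In the four sectors around $\alpha$, the matrix $\Phi D^{-\sigma_3}(D_\circ/r_\circ)^{\sigma_3}$ equals $(y_1,y_3)$, $(y_1,-y_2)$, $(y_2,y_1)$ and $(y_2,y_3)$. It therefore has the constant Airy jumps.

Also, $h-\Omega/2$ is $(k-\alpha)^{3/2}$ times a nonvanishing holomorphic function, and $(D_\circ/r_\circ)^{\pm1}$ are bounded. Under these conditions the Airy construction [8] gives a unimodular $P_\alpha$ such that $NP_\alpha^{-1}$ is holomorphic in the disk and $P_\alpha W^{-1}=I+O(1/t)$ on its boundary. Put $\mathcal P=RP_\alpha$ there.

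**The error.** Let $\mathcal E=N\mathcal P^{-1}$. By (b) and the definition of $R$, it has no poles and no jump on $B\cup\tilde B$. By Lemma 3.1 and (3.2), its jump is $I+O(1/t)$ in $L^1\cap L^\infty$ outside a neighborhood of $k_0$.

Near $k_0$ we have $V^{-1}\mathcal E=T(RW)^{-1}$ with $RW$ bounded. We also have $|\operatorname{Im}h|\le C|k-k_0|^2$, and $|\operatorname{Im}h|\ge c|k-k_0|^2$ on the arcs $L_j$.

In the nondegenerate case, $\Phi(0,0,k)$ and $\chi$ are bounded near $k_0$. Further, $\mathcal I=c_1\ln|k-k_0|+O(1)$ for a constant $c_1$, so the logarithmic term of $\mathcal I-\mathcal I^*$ is imaginary. The boundary values of $\gamma$ at $k_0$ are real, so $D^{\pm1}$ are bounded. The jumps near $k_0$ are thus $I+O(e^{-ct|k-k_0|^2})$. Lemma 3.2 applies with
$$r=C_1t^{-1/2},\qquad\nu=O(1),\qquad\eta=O(t^{-1/2}),$$
where $C_1$ is a large constant.

In the degenerate case, the vanishing function $a$ or $b$ appears in denominators only in a sector about $\Sigma$. There its modulus is at least $c|\operatorname{Im}k|^l\ge c'|k-k_0|^l$ for some $l$, uniformly in $\xi$. So the density of $\mu$ is $O(|\ln|s-k_0||)$, and $\ln|D|=O(\ln^2|k-k_0|)$. For $k$ close to $\Sigma$, this is seen by moving $\Sigma$ within the sector. For $|k-k_0|\ge t^{-1/2}$, the jumps are therefore $I+O(e^{C\ln^2t-ct|k-k_0|^2})$. Lemma 3.2 applies with
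$$r=C_1t^{-1/2}\ln t,\qquad\nu=O(\ln^2t),\qquad\eta=O(t^{-1/2}).$$

In both cases $\langle\mathcal E\rangle=O(\epsilon(t))$. Since $\langle N\rangle=\langle\mathcal E\rangle+\langle R\rangle+\langle W\rangle$, property (a) gives (2.5) and (i).

**One simple pole.** Here $\operatorname{Res}_p(RW)_2=z$, where $z=c_pe^{2ith(\xi,p)}(RW)_1(p)$. With $\sigma_*=i\sigma_2$, symmetry gives
$$R=I+\frac{z\,u^{T}\sigma_*}{k-p}+\frac{\sigma_*\bar z\,u^\dagger}{k-\bar p}.$$
Evaluating the first column of $RW$ at $p$ gives $sz+i\tau\sigma_*\bar z=u$. The solution is
$$z=\frac{\bar su-i\tau\sigma_*\bar u}{|s|^2+\tau^2}.$$
Then $\langle R\rangle=-2i(z_1u_1+\bar z_2\bar u_2)$, which is (2.6). ∎

## 6. The Center of the Wedge: Proof of Theorems 2.3 and 2.4

By nonresonance and the remarks after (3.1), $\Lambda^2a$ has a nonzero limit at $i$, and
$$b/a=1+O(|k-i|^{1/2}).\tag{6.1}$$
Fix a small $\delta>0$ such that $a$ and $b$, on both sheets, have no zeros in $\mathbb D=\{|k-i|<3\delta\}$.

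Near the positive imaginary axis, continue $\psi$ across $B$ from the left and $\phi$ from the right. Let $w$ be the determinant of these two continuations. By (3.1), $w=a$ above $i$, and $w=ib^+$ on $(0,i)$. Its zeros on the axis form $Z_0$.

### 6.1. The range $-\varepsilon t\le x\le-M\ln t$: a degenerating elliptic wave

Put $\rho=|\alpha-i|$ and $s=(k-i)/(i-\alpha)$. By (4.1), as $\xi\to0$,
$$i-\alpha\sim\rho,\qquad K\sim\ln(1/\rho),\qquad t\rho\ge c|x|/\ln t.\tag{6.2}$$

**Contours.** Let $\Sigma$ run from $k_0$ through $\alpha$ to infinity in the second quadrant, vertically near $k_0$ and in $\mathbb D$. It stays within $O(|\xi|)$ of the imaginary axis, except for fixed small detours to the left of $Z_0$. Take $\beta=1$. If $Z_0=\emptyset$, Cauchy's theorem shows that $\omega$ and $g$ are those of Theorem 2.2.

In $\mathbb D$, let $L_2,L_3,L_4$ be the rays $\arg(s+1)=\pi,-\frac\pi3,\frac\pi3$, adjusted to steepest descent paths near $s=-1$. Thus $L_3$ now crosses $B$. It descends in the first quadrant at a fixed distance from $B$, and crosses $B$ again on its way into $k_0$.

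Define $\Phi$ as in Section 3, except that between $B$ and this part of $L_3$ we put $\Phi=(\psi/w,\phi)$, with $\psi$ continued from the left. The jump on $B$ is unchanged. The jump on this part of $L_3$ is $I\pm(a/b)D^{-2}e^{-2ith}e_{21}$, with $a/b$ continued from the left.

**The scalar function.** Replace $D$ by $D_\circ$ in $\mathbb D$, and symmetrically in the conjugate disk. The resulting function solves a scalar problem of the same type, so it has a representation (2.2) with modified data. There is now a bounded jump on an arc of $\partial\mathbb D$, and no jump on $\Sigma_\infty\cap\mathbb D$. By (6.1), the datum on $\Sigma_0\cap\mathbb D$ is $i\omega_\circ+O(|k-i|^{1/2})$ for a real constant $\omega_\circ$.

In $\mathbb D$ we have $|\gamma|\asymp|k-i|^{1/2}|k-\alpha|^{1/2}$. So the part of the measure not containing $\omega_\circ$ has density $O(|k-\alpha|^{-1/2})$ there, and it has bounded mass. It contributes $O(1)$ to the exponent, and the equation $\operatorname{Im}\int d\mu=0$ gives $\omega_\circ=O(1/K)$.

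With $l=|k-\alpha|$, the factor multiplying $\omega_\circ$ in the exponent is at most
$$C+C\,l^{1/2}(l+\rho)^{1/2}\int_0^1\frac{d\tau}{\tau^{1/2}(\tau+\rho)^{1/2}(\tau+l)}=O(\ln(1/\rho))$$
for bounded $k$. For large $k$ the terms of order $k$ cancel, and the remainder is bounded in the same way. Points near a contour are handled by moving that contour.

Hence $D_\circ^{\pm1}$ are uniformly bounded in $\mathbb D$. Outside $\mathbb D$, the bounds on $D$ used in Section 5 hold uniformly. By (6.1), all the coefficients $\chi D^{\pm2}$ on $L_j\cap\mathbb D$ are uniformly bounded.

**The phase.** Let $\hat h$ be the continuation of $h$ from the left. Away from $\pm i$ we have $\hat h'=-4(k-k_0)(1+o(1))$ as $\xi\to0$. So the exponential estimates of Section 5 hold uniformly there, including those at the poles outside $Z_0$. In $\mathbb D$,
$$\frac{d\hat h}{ds}=-4i\rho\,\Big(\frac{s+1}s\Big)^{1/2}(1+O(\delta)),$$
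with the cut $[-1,0]$. The differential $\big(\frac{s+1}s\big)^{1/2}ds$ is negative along $L_2$. Along $L_3$ and $L_4$ its argument lies in $[-\frac\pi3,\frac\pi3]$. Outside a small fixed disk about $s=-1$, the jumps on the three rays are therefore $I+O(e^{-ct\rho|s+1|})$.

**The local problem.** Choose $|\tau|\le\frac12$ with $2\pi\tau\equiv y+\pi\pmod{2\pi}$, and put
$$W_0=\Big(\frac s{s+1}\Big)^{-\sigma_1/4}\big(\sqrt s+\sqrt{s+1}\big)^{-2\tau\sigma_3}.$$
The roots are cut along $B$ and $\Sigma_0$ and are positive for $s>0$. The matrix $W_0$ has the jumps (2.3) in $\mathbb D$, and $\|W_0\|\le C(1+|s|)^{1/2}$ away from $s=0,-1$. Hence $H=WW_0^{-1}$ is holomorphic in $\mathbb D$. By (3.2), $\|H\|^2=O(1/\rho)$ on $|k-i|=\delta$.

Let $P_0$ equal $W_0$, except in the disk about $s=-1$, where it is the Airy parametrix with large parameter $t\rho$. The jump of $NP_0^{-1}$ is $I+O(1/(t\rho))$ on the boundary of that disk, and $I+O(|s|e^{-ct\rho|s+1|})$ on the rays.

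Cut the rays off at $|k-i|=2\delta$. For large $M$, by (6.2), these jumps define a small-norm problem in the $s$-plane. Its solution satisfies
$$\mathcal E_1=I+O\Big(\frac1{t\rho|s|}\Big)=I+O(1/t),\qquad|k-i|=\delta.$$
This bound also holds where the circle meets the rays, since the jumps there are analytic and exponentially small.

Use $\mathcal P=RH\mathcal E_1P_0$ in $|k-i|<\delta$. Then $N\mathcal P^{-1}$ is holomorphic in this disk, and its jump on the circle is
$$RH\mathcal E_1^{\pm1}H^{-1}R^{-1}=I+O(1/(t\rho)).$$
The rest of Section 5 is unchanged, with $\eta=O(t^{-1/2}+1/(t\rho))$ in Lemma 3.2. By (6.2), Theorem 2.3 follows. ∎

### 6.2. The range $x=O(\ln t)$: solitons on a zero background

Now take
$$h=\xi k-2(k^2+1),\qquad h_\infty=-1,\qquad k_0=0,\qquad g=0,\qquad W=I.$$
Let $\Sigma$ be the positive imaginary axis with small detours to the left of $Z_0$. Choose $L_1,L_2$ as before, with $i$ in place of $\alpha$. Let $L_4,L_3$ be their respective counterparts in the first quadrant.

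To the left of $\Sigma$, define $\Phi$ as in Section 3. To the right, put $\Phi=(\tilde\phi,\phi)$ under $L_4$. In the other two regions put $\Phi=(\psi/w,\phi)$, continued from the adjacent part of $\Sigma$. Then $\Phi^+=\Phi^-w^{\sigma_3}$ on $\Sigma$, and $B$ carries no further jump.

Define
$$D=e^{\mathcal I-\mathcal I^*},\qquad\mathcal I(k)=\frac1{2\pi i}\int_\Sigma\frac{\ln w(s)}{s-k}\,ds.$$
The branch is fixed by requiring that $\ln w\to0$ at infinity and that $\ln w+\ln\Lambda^++\ln\Lambda^-$ be continuous at $i$. Define $T$ by (2.4).

The last sum is Hölder continuous with exponent $\frac12$ near $i$. It is the jump of the function equal to $\ln(D\Lambda)$ on the left and $\ln(D/\Lambda)$ on the right. By the Plemelj–Privalov theorem, these two functions are Hölder continuous with the same exponent up to $i$. Consequently $\Phi D^{-\sigma_3}$ is bounded near $i$, and there is a constant $\kappa\ne0$ such that
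$$\frac{D^2}{ab}=\kappa\,(i-k)^{1/2}\big(1+O(|k-i|^{1/2})\big)\quad\text{on }L_2,\tag{6.3}$$
with the principal root. On $L_3$, the determinant of the two branches of $\psi$ has modulus one, by (3.1). So the coefficient of $e^{-2ith}e_{21}$ in the jump there has modulus $|awD^2|^{-1}=O(|k-i|^{1/2})$.

For a fixed integer $n\ge0$ let $N=VT\Lambda^{-4n\sigma_3}$, so that $q=e^{2it}\langle N\rangle$. Since $\xi=O(t^{-1}\ln t)$, all the estimates of Section 5 hold away from $\pm i$. Near $0$, note that $|x||k|=o(t|k|^2)$ for $|k|\ge t^{-1/2}$.

**The parametrix at $i$.** Use the conformal variable
$$\zeta=-2it\big(h(k)-h(i)\big)=-(8t+2ix)(k-i)+4it(k-i)^2.$$
In $\mathbb D$ let $L_2=\{\zeta>0\}$ and $L_3=\{\zeta<0\}$, oriented away from $i$. Put
$$\kappa_n=\kappa\,e^{-2x}(-4)^{-n}(8t)^{-2n-1/2},$$
and suppose that $c/t\le|\kappa_n|\le Ct$. The matrix $N\zeta^{n\sigma_3}\kappa_n^{\sigma_3/2}$ is bounded near $\zeta=0$. By (6.3), its jumps are
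$$I+\zeta^{1/2}e^{-\zeta}\Big(1+O\Big(\frac{1+|\zeta|^{1/2}}{t^{1/2}}\Big)\Big)e_{12}\quad(\zeta>0),\qquad I+O\big(t^{-1}|\zeta|^{1/2}e^{-|\zeta|}\big)e_{21}\quad(\zeta<0).$$

Let $Y_n$ be the Fokas–Its–Kitaev matrix [11] of the Laguerre weight $\zeta^{1/2}e^{-\zeta}$. It is unimodular, is bounded near $0$, and has the jump $I+\zeta^{1/2}e^{-\zeta}e_{12}$ on $\zeta>0$. With the convention $1/\mathsf h_{-1}=0$,
$$Y_n\zeta^{-n\sigma_3}=I+\frac1\zeta\begin{pmatrix}O(1)&-\mathsf h_n/(2\pi i)\\-2\pi i/\mathsf h_{n-1}&O(1)\end{pmatrix}+O(\zeta^{-2}).$$

Cut off the jumps of $N$ at $|k-i|=2\delta$. Dividing by $Y_n$ leaves the jump $I+O(t^{-1/2}e^{-|\zeta|/2})$. The solution $\mathcal E_1$ of this small-norm problem is $I+O(t^{-3/2})$ on $|k-i|=\delta$, where $|\zeta|\asymp t$. Put
$$P_i=\kappa_n^{\sigma_3/2}\,\mathcal E_1Y_n\,\zeta^{-n\sigma_3}\kappa_n^{-\sigma_3/2}.$$
Then $NP_i^{-1}$ is holomorphic for $|k-i|<\delta$. On the circle, $\zeta=\zeta_0(1+O(t^{-1}\ln t))$ with $\zeta_0=4it(k^2+1)$. Hence $P_i=T_i+O(t^{-1/2})$ there, where
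$$T_i=\begin{cases}I-\dfrac{\kappa_n\mathsf h_n}{2\pi i\,\zeta_0}\,e_{12},&c\le|\kappa_n|\le Ct,\\[2ex] I-\dfrac{2\pi i}{\kappa_n\mathsf h_{n-1}\zeta_0}\,e_{21},&c/t\le|\kappa_n|\le C.\end{cases}\tag{6.4}$$
In both cases $T_i$ is bounded on the circle.

Let $R$ be the dressing matrix of $T\Lambda^{-4n\sigma_3}$ at $Z_0$ and of $T_i$ at $i$. Use $\mathcal P=RT_i^{-1}P_i$ in $|k-i|<\delta$. Then $N\mathcal P^{-1}$ is holomorphic in that disk, with jump $I+O(t^{-1/2})$ on its boundary. Lemma 3.2, applied as in Section 5, gives
$$q=e^{2it}\langle R\rangle+O(\epsilon(t)).$$

**The choice of $n$.** For $|x|\le\frac14\ln t$, use $n=0$ and the second case of (6.4), so that $T_i=I$. The singular data of $Re^{ith\sigma_3}$ are then independent of $x$ and $t$, and $th=kx-2k^2t-2t$. This is the Zakharov–Shabat dressing of the zero solution, which proves (i).

For $n+\frac14\le-x/\ln t\le n+\frac34$, use the index $n$ and the first case of (6.4). The residue of $T_i$ at $i$ is $A_ne_{12}$, so $R=R_n$.

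For $n+\frac34\le-x/\ln t\le n+\frac54$, use the index $n+1$ and the second case. The residue of $T_i$ is now $-4A_n^{-1}e_{21}$. Direct multiplication shows that
$$\Big(I-\frac{4\,e_{21}}{A_n(k-i)}\Big)\,\Lambda^{4\sigma_3}\,\Big(I-\frac{A_ne_{12}}{k-i}\Big)$$
is holomorphic at $i$. By uniqueness $R=R_n\Lambda^{-4\sigma_3}$, and so $\langle R\rangle=\langle R_n\rangle$.

Finally, let $Z_0=\emptyset$. Formula (2.6) with $p=i$, $u=(1,0)^T$ and $s=1/A_n$ gives
$$\langle R_n\rangle=\frac{-2iA_n}{1+|A_n|^2/4},$$
which is (2.7). ∎

## 7. Conclusions

Each arc of the level set detects where two of the three solutions $\psi,\phi,\tilde\phi$ become parallel. Eigenvalues are detected on $\Gamma_\infty$, solitons carried by slowly decaying tails on $\Gamma_i$, and wakes on $\Gamma_0$. At the center of the wedge the elliptic wave separates into individual solitons, and the background is absent from an interval whose length grows like $\ln t$.

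Three situations are not covered. The first is that of the edges $\xi=\pm4\sqrt2$, treated in [14] for empty discrete spectrum. The second consists of the finitely many rays, if any, on which $\alpha$ meets a zero of $ab$ or a pole of $\tilde\phi$. The third is the center of the wedge for resonant data.
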